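\documentclass[10pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathrm B}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
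\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX\inner[2]{\langle}{\rangle}{#1,#2}

\title{Uniqueness for Time-Dependent Objects under an Unknown Rotation\\in Parallel-Beam, Diffraction, and Electromagnetic Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sample which changes in time and rotates in an unknown way while it is illuminated from one fixed direction. No model for the change is assumed, only that it is of class $C^\beta$ in time. Although the unknown depends on four variables and the data on three, we prove that diffraction tomography data determine an asymmetric sample at every instant if and only if the viewing direction is not of class $C^\beta$ on any time interval. The same holds, up to a reflection, for parallel-beam data. If the rotation is irregular in all directions, as a Brownian rotation is for $\beta>\frac12$ and a generic $C^1$ rotation is for $\beta>1$, then diffraction tomography fails only for samples which remain spherically symmetric during a time interval. For such rotations, we also obtain uniqueness for generic samples in the full Maxwell model. Moreover, we prove Hölder stability for each moment of the sample in diffraction tomography.
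\end{abstract}

\section{Introduction}
A tomographic scan takes time, since the views of the sample are recorded one after the other. If the sample changes meanwhile, each view belongs to a different object. We are then looking for a function of three space variables and time, and we have only one two-dimensional image per instant.

The field of dynamic inverse problems, see \cite{SchLou02}, usually closes this gap with a model for the change. The deformation or the dynamics may be known, as in \cite{HahQui16,VixSan01}, or the object may be band-limited in time \cite{WilBre95}, partially separable \cite{IskKlaBre22}, or discrete-valued \cite{KadLucBat23}. In all of these works, the viewing directions are given.

Unknown viewing directions, on the other hand, have mainly been analyzed for rigid objects. Uniqueness for generic objects was shown in \cite{BasBre00,Lam08} for projection data and in \cite{KurZic21} for the Born approximation. For a particle which rotates continuously in an optical or acoustic trap, as in \cite{LovPreThaRit21}, the angular velocity can be computed with the infinitesimal common line and common circle methods of \cite{ElbRitSchSch20,QueElbSchSte24}. Elbau and Schmutz \cite{ElbSch25} proved that these methods succeed for rigid objects satisfying explicit and generic asymmetry conditions, provided that the motion is differentiable and, for projection data, nondegenerate.

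A living cell in a trap presents both difficulties at once, and so does a nanocrystal which is etched while it tumbles in a liquid \cite{Bro25}. We show in this article that the combined problem can be uniquely solvable without any model for the change. What matters is whether the rotation is less regular in time than the object. If it is, a change of the object cannot imitate its effect, and the data behave as if the sample had been frozen at each instant and viewed from a continuum of directions. The irregular part of the rotation may be arbitrarily small, so that the thermal motion of a suspended particle suffices. The results are arranged as follows, where $C^\beta$ is the regularity of the object in time.
\begin{itemize}
\item Section~\ref{sec:irr} introduces $\beta$-irregular and totally $\beta$-irregular rotations. Theorem~\ref{thm:freeze} reduces the dynamic problem for them to a static one, independently of the imaging model. Proposition~\ref{pr:examples} shows that Brownian rotations and generic differentiable rotations are of this kind.
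\item Section~\ref{sec:dt} treats diffraction tomography. By Theorem~\ref{thm:dt}, an asymmetric object is determined at every instant if and only if the viewing direction is nowhere of class $C^\beta$. Under a totally irregular rotation, Theorem~\ref{thm:dt_all} leaves spherical symmetry as the only obstruction. Theorem~\ref{thm:stab} gives a stability estimate.
\item Section~\ref{sec:pb} proves the same criterion for parallel-beam tomography in Theorem~\ref{thm:pb}. On the way, we settle the case of a rigid object rotating about a fixed axis perpendicular to the beam, which was left open in \cite{ElbSch25}.
\item Section~\ref{sec:em} dispenses with the approximations. Theorem~\ref{thm:em} gives uniqueness for Maxwell's equations at one frequency and arbitrary contrast, under a condition on the object which is generic by Proposition~\ref{pr:em_generic}.
\end{itemize}

That a rough path separates terms of different regularity is a familiar idea in stochastic analysis. Our Lemma~\ref{lem:identity} and the iteration in Theorem~\ref{thm:stab} are relatives of the Norris type results in \cite{HaiMat11,HaiPil13,FriShe12}. There, the rough path is given, whereas we have to compare two unknown paths, one of which is merely continuous. The notions of DT- and PB-asymmetry are those of \cite{ElbSch25}.

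\subsection{Experimental setup}
The sample lies in an open ball $\B\subset\R^3$ around the origin and is described by a function $f\in L^2(\B)$ with complex values. In the orientation $Q\in\SO$, the laboratory sees the function $f\circ Q$, which is illuminated by a plane wave with wave number $k_0>0$ and direction $e_3$. We call $Qe_3$ the viewing direction and the recorded image $M(f,Q)$ a snapshot.

We write $\inner\cdot\cdot$ for the bilinear scalar product on $\C^3$ and $\hat f(\xi)\coloneqq(2\pi)^{-3/2}\int f(x)\e^{-\ii\inner x\xi}\dd x$ for the Fourier transform, which is an entire function. For $a\in\R^3$, we let $[a]$ be the matrix of $x\mapsto a\times x$ and set
\[ L_aF(\xi)\coloneqq\inner{a\times\xi}{\nabla F(\xi)}=\inner a{\xi\times\nabla F(\xi)}. \]
We consider three models. The first two are approximations of the third, see \cite[Section~1.1]{ElbSch25}.

\begin{description}
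\item[Diffraction tomography:] With $h(\mu)\coloneqq\sqrt{k_0^2-\mu^2}-k_0$, the snapshot is
\[ M^{\mathrm{DT}}(f,Q)(\xi)\coloneqq\hat f(Q\xi),\quad\xi\in\mathcal H\coloneqq\{(k,h(\norm k))\mid k\in\R^2,\ \norm k<k_0\}. \]
The set $\mathcal H$ is one half of the Ewald sphere $\E_{e_3}$, where
\[ \E_v\coloneqq\{\xi\in\R^3\mid\inner\xi\xi+2k_0\inner\xi v=0\},\quad v\in S^2. \]
By analyticity, the snapshot determines $\hat f\circ Q$ on all of $\E_{e_3}$.

\item[Parallel-beam tomography:] The snapshot is the Fourier transform of the projection along $e_3$:
\[ M^{\mathrm{PB}}(f,Q)(\xi)\coloneqq\hat f(Q\xi),\quad\xi\in e_3^\perp. \]

\item[Electromagnetic scattering:] Here, $f$ is the electric susceptibility, taken from the convex set
\[ \mathcal X\coloneqq\{f\in C_{\mathrm c}^\infty(\B)\mid\re f>-1,\ \im f\ge0\}, \]
which we equip with the $C^1$ norm. In the frame of the sample, the linearly polarized incident wave is $E^{(0)}_Q(x)\coloneqq\e^{\ii k_0\inner{Qe_3}x}Qe_1$. The total field $E=E_{f,Q}$ solves $\operatorname{curl}\operatorname{curl}E=k_0^2(1+f)E$, with $E-E_Q^{(0)}$ radiating. Equivalently, with $\Phi(x)\coloneqq\e^{\ii k_0\norm x}/(4\pi\norm x)$,
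\begin{equation}\label{eq:ls}
E-k_0^2\,\Phi*(fE)-\nabla\Phi*\frac{\inner{\nabla f}E}{1+f}=E_Q^{(0)},
\end{equation}
and the operator on the left is invertible on $C(\overline\B;\C^3)$, see \cite[Chapter~9]{ColKre13}. We define
\[ b_f(Q,Q')\coloneqq\int_\B f\,\inner{E_{f,Q}}{E^{(0)}_{Q'}}\dd x\quad\text{and}\quad M^{\mathrm{EM}}(f,Q)(S)\coloneqq b_f(Q,QS),\quad S\in\SO. \]
Up to the factor $k_0^2/(4\pi)$, this is the component along $Se_1$ of the far field which is observed in the laboratory in the direction $-Se_3$. The snapshot is thus the electric far field pattern. It is determined by the scattered field on a detector plane behind the sample, since a radiating solution which vanishes on such a plane extends by odd reflection to an entire radiating solution and is therefore zero.
\end{description}

\subsection{Reconstruction problem}
We fix $T>0$ and $\beta\in(0,\infty]$. For noninteger $\beta$, the class $C^\beta$ consists of the functions whose derivatives up to order $\lfloor\beta\rfloor$ are locally Hölder continuous with exponent $\beta-\lfloor\beta\rfloor$.

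\begin{definition}\label{def:object}
A \emph{$C^\beta$ object} is a family $f=(f_t)_{t\in[0,T]}$ in $L^2(\B)$ for which $(t,\xi)\mapsto\hat f_t(\xi)$ is of class $C^\beta$ on $[0,T]\times\C^3$. In the electromagnetic model, we require that $f_t\in\mathcal X$ and that $t\mapsto f_t$ is a $C^\beta$ map into $C^1(\overline\B)$.

A \emph{motion} is a continuous map $R\colon[0,T]\to\SO$. The \emph{data} of $(f,R)$ are the snapshots $M(f_t,R(t))$, $t\in[0,T]$, and the \emph{state} at time $t$ is the function $f_t\circ R(t)$.
\end{definition}

In the first two models, this includes $f_t=f_0\circ\Psi_t^{-1}$ for every $f_0\in L^2(\B)$ and all diffeomorphisms $\Psi_t$ of $\overline\B$ which form a $C^\beta$ curve in $C^1$. The object may also grow, split, or change its composition.

Replacing $(f_t,R(t))$ by $(f_t\circ U(t)^\top,U(t)R(t))$ for a smooth curve $U$ in $\SO$ only changes the reference frame of the sample. The quantity to be reconstructed is therefore the state, which contains both the shape and the orientation.

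\begin{problem}\label{pr:main}
For which pairs $(f,R)$ do the data \emph{determine the state}, in the sense that every $C^\beta$ object $\tilde f$ and every motion $\tilde R$ with the same data satisfy
\begin{equation}\label{eq:state}
\tilde f_t\circ\tilde R(t)=f_t\circ R(t)\quad\text{for all }t\in[0,T]?
\end{equation}
\end{problem}

In the uniqueness theorems below, all the assumptions concern the true pair $(f,R)$ only. By the continuity of the Fourier transforms, it is enough to verify \eqref{eq:state} for a dense set of times.

\section{Irregular rotational motions}\label{sec:irr}
The only property of the imaging models which we use in this section is that the snapshots depend analytically on the orientation.

\begin{definition}\label{def:family}
Let $X$ and $X'$ be real analytic manifolds. A map from an open subset of $\R\times X$ to $X'$ is a \emph{$C^\beta$ family} if, locally and in analytic coordinates, it extends to a $C^\beta$ map on an open subset of $\R\times\C^{\dim X}$ which is holomorphic in the second variable.
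\end{definition}

We check in Lemma~\ref{lem:calculus} that $C^\beta$ families can be differentiated, composed, and locally inverted with respect to the second variable. For a $C^\beta$ object $f$, the value of $M(f_t,Q)$ at any fixed argument is a $C^\beta$ family in $(t,Q)$. This is immediate in the first two models. In the third one, it follows from \eqref{eq:ls}, which shows that $b_f(Q,Q')$ is holomorphic in $f\in C^1(\overline\B)$ near $\mathcal X$ and in $Q,Q'\in\C^{3\times3}$.

\begin{definition}\label{def:irr}
A motion $R$ is \emph{$\beta$-irregular} if the viewing direction $t\mapsto R(t)e_3$ is not of class $C^\beta$ on any open interval.

A continuous curve $x$ in a real analytic manifold is \emph{totally $\beta$-irregular} if there is no open interval $I$ with a real-valued $C^\beta$ family $\rho$, defined near the graph of $x$ over $I$, such that
\[ \rho(t,x(t))=0\quad\text{and}\quad\D_x\rho(t,x(t))\ne0\quad\text{for all }t\in I. \]
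\end{definition}

A totally irregular curve thus never stays on an analytic hypersurface which moves with regularity $C^\beta$. A totally $\beta$-irregular motion is $\beta$-irregular, since we could otherwise take $\rho(t,Q)=\inner{Qe_3-R(t)e_3}u$ with a suitable vector $u$.

\subsection{Reduction to a static problem}
Although the graph of a totally irregular curve contains only one point for each time, it is a set of uniqueness for $C^\beta$ families.

\begin{lemma}\label{lem:identity}
Let $I$ be an open interval, $Y\subset\R^d$ be an open ball, and $y\colon I\to Y$ be totally $\beta$-irregular. If a $C^\beta$ family $G\colon I\times Y\to\R^m$ satisfies $G(t,y(t))=0$ for all $t\in I$, then $G$ vanishes identically.
\end{lemma}
\begin{proof}
If a component of $G$ had a nonzero differential with respect to $y$ at a point of the graph, it would contradict Definition~\ref{def:irr} on a small interval. So the family $\D_yG$ vanishes on the graph, too. By induction, all derivatives of the analytic function $G(t,\cdot)$ vanish at $y(t)$.
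\end{proof}

We cannot apply this directly to the pair $(R,\tilde R)$, as we know nothing about $\tilde R$. Instead, we first eliminate all the relations which this pair satisfies.

\begin{theorem}\label{thm:freeze}
Let $(f,R)$ and $(\tilde f,\tilde R)$ be two pairs of a $C^\beta$ object and a motion which have the same data in one of the three models, and let $J\subset[0,T]$ be an open interval.
\begin{enumerate}
\item If $R$ is $\beta$-irregular, then there are a time $t\in J$ and analytic curves $P,\tilde P\colon(-1,1)\to\SO$ with $P(0)=R(t)$ and $\tilde P(0)=\tilde R(t)$ such that
\begin{equation}\label{eq:curve}
P'(s)e_3\ne0\quad\text{and}\quad M(f_t,P(s))=M(\tilde f_t,\tilde P(s))\quad\text{for all }s.
\end{equation}
\item If $R$ is totally $\beta$-irregular, then there are a time $t\in J$, a connected open neighborhood $V\subset\SO$ of $R(t)$, and an analytic map $U\colon V\to\SO$ with $U(R(t))R(t)=\tilde R(t)$ such that
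\begin{equation}\label{eq:open}
M(f_t,Q)=M(\tilde f_t,U(Q)Q)\quad\text{for all }Q\in V.
\end{equation}
\end{enumerate}
If $\tilde R=R$, we can take $\tilde P=P$ and $U=\I$, respectively.
\end{theorem}
\begin{proof}
We consider all representations
\[ R(t)=\Gamma(t,y(t)),\quad\tilde R(t)=\tilde\Gamma(t,y(t)),\quad t\in I, \]
with an open interval $I\subset J$, an open ball $Y\subset\R^d$, $d\ge0$, a continuous curve $y\colon I\to Y$, and $C^\beta$ families $\Gamma,\tilde\Gamma\colon I\times Y\to\SO$. A chart of $\SO\times\SO$ provides one with $d=6$. We fix one for which $d$ is minimal.

Then $y$ is totally $\beta$-irregular. Otherwise, we would have $\rho(t,y(t))=0$ and, say, $\partial_{y_1}\rho\ne0$ near some point of the graph. The family $(t,y)\mapsto(\rho(t,y),y_2,\ldots,y_d)$ has a local inverse $\Psi$ by Lemma~\ref{lem:calculus}, and $y(t)=\Psi(t,0,y_2(t),\ldots,y_d(t))$ on a smaller interval. Inserting this into $\Gamma$ and $\tilde\Gamma$ gives a representation with $d-1$ parameters.

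Applying Lemma~\ref{lem:identity} to each value of the difference of the snapshots, we obtain
\begin{equation}\label{eq:frozen}
M(f_t,\Gamma(t,y))=M(\tilde f_t,\tilde\Gamma(t,y))\quad\text{for all }(t,y)\in I\times Y.
\end{equation}
If $\tilde R=R$, the same lemma gives $\tilde\Gamma=\Gamma$.

Let $R$ be $\beta$-irregular. The family $\D_y(\Gamma e_3)$ is not identically zero, since $R(t)e_3=\Gamma(t,y_0)e_3$, with a fixed $y_0\in Y$, would then be of class $C^\beta$. By Lemma~\ref{lem:identity}, it is nonzero at some point $(t,y(t))$. Restricting \eqref{eq:frozen} to a suitable short segment through $y(t)$ proves the first claim.

Let $R$ be totally $\beta$-irregular, and let $r$ be the maximal rank of $\D_y\Gamma$ on $I\times Y$. By Lemma~\ref{lem:identity}, applied to the minors, this rank is attained at a point $(t_0,y(t_0))$. Suppose that $r<3$. We choose analytic coordinates $(p_1,p_2,p_3)$ near $R(t_0)$ in which $p_1\circ\Gamma,\ldots,p_r\circ\Gamma$ have independent differentials at this point. Together with $d-r$ of the coordinates $y_j$, these functions form a $C^\beta$ family of local charts of $Y$. Since the rank does not exceed $r$, the function $p_3\circ\Gamma$ does not depend on the last $d-r$ variables of these charts. Hence, there is a $C^\beta$ family $\psi$ such that
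\[ \rho(t,Q)\coloneqq p_3(Q)-\psi(t,p_1(Q),\ldots,p_r(Q)) \]
vanishes at $(t,R(t))$ for all $t$ near $t_0$. As $\D_Q\rho\ne0$, this is a contradiction. So $r=3$, and $\Gamma(t_0,\cdot)$ has an analytic local right inverse $\sigma\colon V\to Y$ with $\sigma(R(t_0))=y(t_0)$. The second claim follows with $U(Q)\coloneqq\tilde\Gamma(t_0,\sigma(Q))Q^\top$.
\end{proof}

\subsection{Brownian and generic rotations}
For a differentiable motion, the angular velocity $\omega$ is defined by $R'=R[\omega]$. We call a continuous semimartingale $A$ in $\R^3$ \emph{nondegenerate} if its quadratic covariation has the form $\int_0^tC_s\dd s$ with positive definite matrices $C_s$. The drift and the matrices $C_s$ may be random and may depend on the sample. Neither needs to be known.

\begin{proposition}\label{pr:examples}
The following motions are totally $\beta$-irregular:
\begin{enumerate}
\item for all $\beta>\frac12$, almost every path of a Brownian rotation, that is, of a solution of the Stratonovich equation $\mathrm dR=R[\circ\,\mathrm dA]$ with a nondegenerate semimartingale $A$;
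\item for all $\beta>\frac32$, almost every path of a motion whose angular velocity is a nondegenerate semimartingale, as for a body with inertia under a white noise torque;
\item for $\ell\in\N$ and all $\beta>\ell$, every motion in a residual subset of $C^\ell([0,T];\SO)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We put $\ell=0$ in the first and $\ell=1$ in the second case. Since the property becomes weaker as $\beta$ grows, we may assume that $\alpha\coloneqq\beta-\ell<1$. Let $\rho$ be a real $C^\beta$ family with $\rho(t,R(t))=0$ near a compact interval $I$, and define the continuous function $\lambda\colon I\to\R^3$ by $\inner{\lambda(t)}a=\D_Q\rho(t,R(t))(R(t)[a])$. We have to show that $\lambda=0$ whenever $R$ is outside an exceptional set which does not depend on $\rho$.

\emph{Case 1.} Along a subsequence of the dyadic partitions $(t_i)$, the discrete quadratic covariations of the entries of $R$ converge almost surely uniformly in time. We fix such a path. The corresponding positive matrix-valued measures then converge weakly, and therefore
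\[ \sum_{[t_i,t_{i+1}]\subset I}\abs[\big]{\D_Q\rho(t_i,R(t_i))(R(t_{i+1})-R(t_i))}^2\to\int_I\inner{\lambda(t)}{C_t\lambda(t)}\dd t, \]
where the differential is extended by zero to the normal space of $\SO\subset\R^{3\times3}$. Since $\rho$ vanishes at both $(t_i,R(t_i))$ and $(t_{i+1},R(t_{i+1}))$, Taylor's formula bounds each summand by a multiple of $\abs{t_{i+1}-t_i}^{2\beta}+\norm{R(t_{i+1})-R(t_i)}^4$. The sums thus tend to zero, and $\lambda=0$.

For $\ell\ge1$, we set $w\coloneqq\omega^{(\ell-1)}$ and differentiate $\rho(t,R(t))=0$ exactly $\ell$ times. This expresses $\inner\lambda w$ as a polynomial in $\omega,\ldots,\omega^{(\ell-2)}$ and in the derivatives of $\rho$ of order at most $\ell$ along the motion. Both this polynomial and $\lambda$ are of class $C^\alpha$, so that
\begin{equation}\label{eq:increment}
\abs{\inner{\lambda(t)}{w(s)-w(t)}}\le C\abs{s-t}^\alpha\quad\text{for all }s,t\in I.
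\end{equation}

\emph{Case 2.} Here $\alpha>\frac12$. Summing the squares of \eqref{eq:increment} as in the first case gives $\lambda=0$.

\emph{Case 3.} The map $R\mapsto(R(0),\omega)$ identifies the space of motions with $\SO\times C^{\ell-1}([0,T];\R^3)$. For rational $t\in(0,T)$, $n\in\N$, and $j\in\{1,2,3\}$, consider the motions for which there is a $\tau\in(0,\frac1n)$ such that $z\coloneqq w(t+\tau)-w(t)$ satisfies
\[ \norm z>\tau^{1/n}\quad\text{and}\quad\norm[\big]{z/\norm z-e_j}<\tfrac1n. \]
This set is open. It is also dense, since we can add to $w$ a continuous function of arbitrarily small norm $\delta$ which vanishes at $t$ and equals $\delta e_j$ at $t+\tau$, where $\tau$ is sufficiently small. For a motion in the intersection of these countably many sets and a rational time $t$ in the interior of $I$, \eqref{eq:increment} gives
\[ \abs{\lambda_j(t)}\le\tfrac1n\norm{\lambda(t)}+Cn^{\frac1n-\alpha}\quad\text{for all }n>\tfrac1\alpha. \]
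Hence $\lambda=0$.
\end{proof}

These ranges of $\beta$ cannot be lowered. For instance, a Brownian rotation with bounded coefficients is of class $C^\beta$ for every $\beta<\frac12$.

\section{Reconstruction for diffraction tomography data}\label{sec:dt}
We begin with the obstruction which arises for regular motions. It is the same in the two linear models.

\begin{lemma}\label{lem:ghost}
If the motion $R$ is not $\beta$-irregular, then there is a nonzero real-valued $C^\beta$ object $p$ for which the diffraction tomography data of $(p,R)$ vanish. The same holds for parallel-beam data.
\end{lemma}
\begin{proof}
Let $v(t)\coloneqq R(t)e_3$ be of class $C^\beta$ on the open interval $I$. We choose nonzero real functions $\varphi\in C^\infty_{\mathrm c}(I)$ and $w\in C_{\mathrm c}^\infty(\B)$ and set $p_t\coloneqq\varphi(t)(\Delta^2+4k_0^2\inner{v(t)}\nabla^2)w$. Then
\[ \hat p_t(\xi)=\varphi(t)\big(\inner\xi\xi^2-4k_0^2\inner\xi{v(t)}^2\big)\hat w(\xi) \]
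vanishes on $\E_{v(t)}$. For parallel-beam data, we take $p_t\coloneqq\varphi(t)\inner{v(t)}\nabla^2w$.
\end{proof}

For irregular motions, it remains to solve the static problems \eqref{eq:curve} and \eqref{eq:open}. We will repeatedly use the following consequence of the implicit function theorem: if $v$ is a $C^1$ curve in $S^2$ with $v'\ne0$, then the union of the spheres $\E_{v(s)}$ and the union of the planes $v(s)^\perp$ both have interior points. An entire function is thus determined by its values on either union.

The next lemma is the infinitesimal common circle equation of \cite[Lemma~4.1]{QueElbSchSte24}, in the form in which it appears in the proof of \cite[Proposition~2.5]{ElbSch25}.

\begin{lemma}\label{lem:circle}
Let $f,\tilde f\in L^2(\B)$, and let $P$ and $U$ be $C^1$ curves in $\SO$ with $M^{\mathrm{DT}}(f,P)=M^{\mathrm{DT}}(\tilde f,UP)$. At a fixed parameter, we write $P'=[a]P$, $U'=U[x]$, and $v=Pe_3$. Then
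\begin{equation}\label{eq:circle}
L_x\hat f(\xi)=0\quad\text{for all }\xi\in\E_v\text{ with }\inner{(a+x)\times v}\xi=0.
\end{equation}
In particular, $L_x\hat f$ vanishes on a great circle of $\E_v$ whose plane contains $0$, $v$, and $a+x$.
\end{lemma}
\begin{proof}
Let $G$ be the Fourier transform of $\tilde f\circ U$ at the fixed parameter. The equality of the snapshots and of their derivatives gives $\hat f=G$ and $L_a\hat f=L_{a+x}G$ on $\E_v$. The normal of $\E_v$ at $\xi$ is $\xi+k_0v$, so $(a+x)\times\xi$ is tangential at the points in \eqref{eq:circle}. There, we have $L_{a+x}G=L_{a+x}\hat f$, and the claim follows.
\end{proof}

\subsection{Characterization of the motions which allow for a unique reconstruction}
\begin{definition}[{\cite[Definition~2.3]{ElbSch25}}]
A function $f\in L^2(\B)$ is \emph{DT-symmetric} if $L_\nu\hat f$ vanishes on a semicircle $\{\mu u+h(\mu)v\mid\abs\mu<k_0\}$ for some $u,v,\nu\in S^2$ with $\inner uv=0$. Otherwise, it is \emph{DT-asymmetric}.
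\end{definition}

By \cite[Theorem~2.14]{ElbSch25}, the DT-symmetric functions are nowhere dense among the functions with vanishing first moments.

\begin{theorem}\label{thm:dt}
Let $f$ be a $C^\beta$ object such that $f_t$ is DT-asymmetric for a dense set of times, and let $R$ be a motion. Then the diffraction tomography data of $(f,R)$ determine the state if and only if $R$ is $\beta$-irregular.

If the motion is known, that is, if only $\tilde R=R$ is admitted in Problem~\ref{pr:main}, then this equivalence holds for every $C^\beta$ object.
\end{theorem}
\begin{proof}
If $R$ is not $\beta$-irregular, then $(f+p,R)$ with $p$ from Lemma~\ref{lem:ghost} has the same data and a different state.

Let $R$ be $\beta$-irregular and let $(\tilde f,\tilde R)$ have the same data. By the compactness of $S^2$ and the continuity of $(t,\xi)\mapsto\nabla\hat f_t(\xi)$, the set of times at which $f_t$ is DT-asymmetric is open. We apply Theorem~\ref{thm:freeze} to an arbitrary interval in this set and get $t$, $P$, and $\tilde P$. By Lemma~\ref{lem:circle} and the asymmetry of $f_t$, the curve $U\coloneqq\tilde PP^\top$ is constant. The Fourier transforms of $f_t$ and $\tilde f_t\circ U$ therefore agree on all the spheres $\E_{P(s)e_3}$, and hence everywhere. Since $UR(t)=\tilde R(t)$, this is \eqref{eq:state} at the time $t$, and such times are dense.

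If the motion is known, we have $U=\I$ without any assumption on $f_t$.
\end{proof}

\begin{remark}
The motion is then recovered as far as it is defined. Near a time at which $f_t$ has no continuous rotational symmetry, three of the real equations contained in $\hat{\tilde f}_t(U\xi)=\hat f_t(\xi)$, $\xi\in\R^3$, have independent differentials with respect to $U$. By Lemma~\ref{lem:calculus}, their continuous solution $U=\tilde RR^\top$ is of class $C^\beta$ there, and so it is only a change of the reference frame.
\end{remark}

\subsection{Objects without an asymmetry assumption}
DT-asymmetry excludes, for example, all objects with a mirror plane. An open set of views allows us to remove this restriction. The closest earlier result is \cite{KurZic21}, which uses a dense set of orientations and generic conditions on the moments.

\begin{proposition}\label{pr:dt_open}
Let $f,\tilde f\in L^2(\B)$, where $f$ is not radial. Let $V\subset\SO$ be open and connected and $U\colon V\to\SO$ be analytic with $M^{\mathrm{DT}}(f,Q)=M^{\mathrm{DT}}(\tilde f,U(Q)Q)$ for all $Q\in V$. Then $f=\tilde f\circ U(Q)$ for all $Q\in V$.
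\end{proposition}
\begin{proof}
The entire vector field $\xi\times\nabla\hat f(\xi)$ is not zero. We write it as $(\inner\xi\xi-4k_0^2)^nZ(\xi)$ with an entire field $Z$ and maximal $n\ge0$. Then $Z$ does not vanish identically on the connected complex quadric $\inner\xi\xi=4k_0^2$, and hence not on its real points. So
\[ \Omega\coloneqq\{v\in S^2\mid Z(-2k_0v)\ne0\} \]
is open and dense. The scalar factor vanishes on $\E_v$ only at $-2k_0v$, which allows us to replace $L_x\hat f$ by $\inner xZ$ in \eqref{eq:circle}. We introduce the linear spaces
\[ \mathfrak s\coloneqq\{x\in\R^3\mid\inner xZ=0\text{ on }\R^3\}\quad\text{and}\quad\mathfrak s_v\coloneqq\{x\in\R^3\mid\inner xZ=0\text{ on }\E_v\}. \]
The space $\mathfrak s$ is the Lie algebra of the rotational symmetries of $f$, so that $\dim\mathfrak s\le1$. Since $\inner\xi{Z(\xi)}=0$, we have the following fact.
\begin{itemize}
\item[$(*)$] If $x,x'\in\R^3$ are linearly independent and $\inner xZ=\inner{x'}Z=0$ on a circle on which $Z$ does not vanish identically, then the circle lies in $\spn\{x,x'\}$.
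\end{itemize}
Indeed, $\det(\xi,x,x')=0$ at all points of the circle except possibly the finitely many zeros of $Z$.

For $Q\in V$, we define the linear map $X=X_Q$ on $\R^3$ by
\begin{equation}\label{eq:X}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}U(\e^{s[a]}Q)=U(Q)[Xa].
\end{equation}
Then \eqref{eq:circle} holds with $v=Qe_3$ and $x=Xa$ for every $a\in\R^3$. We claim that $X$ takes its values in $\mathfrak s$. By continuity, it suffices to show this for $v$ in a dense subset of $S^2$.

\emph{Case 1: $\mathfrak s=\R e$ with $e\ne0$.} Let $v\in\Omega\setminus\R e$, and suppose that $Xa\notin\R e$. The great circle from Lemma~\ref{lem:circle} passes through $-2k_0v$, where $Z\ne0$. By $(*)$, its plane contains $e$ and $Xa$ in addition to $v$ and $a+Xa$. Hence $a\in\spn\{e,v\}$. So $Xa\in\R e$ for all $a$ outside of a plane, and by linearity for all $a$.

\emph{Case 2: $\mathfrak s=\{0\}$.} We first show that $\mathfrak s_v=\{0\}$ for a dense set of $v\in\Omega$. We may assume that there are $v_0\in\Omega$ and $e\in\mathfrak s_{v_0}\setminus\{0\}$. For $v\ne\pm v_0$, the intersection $\E_v\cap\E_{v_0}$ is a circle in the plane $(v-v_0)^\perp$. Each of the conditions
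\[ Z\not\equiv0\text{ on }\E_v\cap\E_{v_0},\qquad e\notin\mathfrak s_v,\qquad\inner e{v-v_0}\ne0 \]
holds on an open and dense set of directions $v$. For the first two, this follows by analyticity, because the circles cover an open part of $\E_{v_0}$, and the spheres an open part of $\R^3$, as $v$ runs through an open set. If all three conditions hold, a nonzero $e'\in\mathfrak s_v$ would be independent of $e$, and $(*)$ would give the contradiction $e\in(v-v_0)^\perp$.

Now let $v\in\Omega$ with $\mathfrak s_v=\{0\}$, and define $S\colon\R^3\to v^\perp$ by $Sa\coloneqq(a+Xa)\times v$. If $Sa=0$, then \eqref{eq:circle} yields $Xa\in\mathfrak s_v$, so that $Xa=0$ and $a\in\R v$. As $S$ has a nontrivial kernel, we conclude that $Xv=0$ and that $S$ restricts to a bijection $S_0$ of $v^\perp$. The linear map $K\xi\coloneqq XS_0^{-1}(v\times\xi)$ has the same rank as $X$ and satisfies $Kv=0$. Choosing $a=S_0^{-1}(v\times\xi)$ in \eqref{eq:circle}, we get
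\begin{equation}\label{eq:K}
\inner{K\xi}{Z(\xi)}=0\quad\text{for all }\xi\in\E_v.
\end{equation}
If $K$ had rank one, its range would lie in $\mathfrak s_v$, which is impossible.

Suppose that $K$ has rank two. We continue \eqref{eq:K} to the complexification of $\E_v$, a complex surface, near the point $\xi_0\coloneqq-2k_0v$. There, we have
\[ Z\times(\xi\times K\xi)=\inner Z{K\xi}\xi-\inner Z\xi K\xi=0. \]
Since $Z(\xi_0)\ne0$, it follows that $\xi\times K\xi=\lambda(\xi)Z(\xi)$ with a holomorphic function $\lambda$, and $\lambda(\xi_0)=0$. A holomorphic function of two variables has no isolated zeros. So there are eigenvectors $\xi_j\ne\xi_0$ of $K$ on this surface which converge to $\xi_0$. Their eigenvalues tend to zero and are hence eventually zero, so that $\xi_j\in\ker K=\C v$. But $\C v$ meets the surface only in $0$ and $\xi_0$. This contradiction shows that $X=0$ and proves the claim.

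By the claim, the function $f_*\coloneqq f\circ U(Q)^\top$ does not depend on $Q$. The Fourier transforms of $f_*$ and $\tilde f$ agree on the spheres $\E_{U(Q)Qe_3}$, $Q\in V$. The derivative $a\mapsto U(Q)((a+Xa)\times v)$ of $U(Q)Qe_3$ is not zero, since $X$ has rank at most one. Hence $f_*=\tilde f$.
\end{proof}

\begin{theorem}\label{thm:dt_all}
Let $R$ be a totally $\beta$-irregular motion and $f$ be an arbitrary $C^\beta$ object. The diffraction tomography data of $(f,R)$ determine the state if and only if there is no open time interval throughout which $f_t$ is radial.
\end{theorem}
\begin{proof}
If there is no such interval, the times at which $f_t$ is not radial form an open and dense set. Every interval in this set contains a time at which \eqref{eq:state} holds, by Theorem~\ref{thm:freeze} and Proposition~\ref{pr:dt_open}.

If $f_t$ is radial on an interval $I$, we can change $R$ inside $I$ without affecting the state or the data. We make it constant on a subinterval and add the object from Lemma~\ref{lem:ghost}.
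\end{proof}

\begin{remark}
Within the class of real-valued objects with $\int f_t\dd x\ne0$, an arbitrary unknown translation can be allowed as well. Shifting each $f_t$ so that its first moments vanish gives a $C^\beta$ object $f^0$ in a larger ball. If the center of the sample is at $d(t)$, the snapshot is $m(k)=\e^{-\ii\inner{d(t)}\xi}\hat f_t^0(R(t)\xi)$ with $\xi=(k,h(\norm k))$. Then
\[ \im\frac{m(k)}{m(0)}=-d_1(t)k_1-d_2(t)k_2+d_3(t)\frac{\norm k^2}{2k_0}+O(\norm k^3). \]
So $d(t)$ can be read off and removed, and Theorems~\ref{thm:dt} and~\ref{thm:dt_all} apply to $f^0$.
\end{remark}

\subsection{Stability}
For a quantitative version, we let $0<\theta<\beta<1$. We say that $(f,R)$ is \emph{bounded by $C_0$} if
\[ \abs{\hat f_t(\xi)}\le C_0\quad\text{and}\quad\abs{\hat f_s(\xi)-\hat f_t(\xi)}+\norm{R(s)-R(t)}^2\le C_0\abs{s-t}^\beta \]
for all $s,t\in[0,T]$ and all $\xi\in\C^3$ with $\norm\xi\le3k_0$. For nearby times, we write $R(t)^\top R(s)=\e^{[z(t,s)]}$ with a small vector $z(t,s)$. Following \cite{HaiPil13}, we call $R$ \emph{$\theta$-Hölder rough} if there are $c,\tau_0>0$ with
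\begin{equation}\label{eq:rough}
\max_{\abs{s-t}\le\tau}\abs{\inner\lambda{z(t,s)}}\ge c\tau^\theta\norm\lambda\quad\text{for all }t\in[0,T],\ \tau\in(0,\tau_0],\ \lambda\in\R^3.
\end{equation}
Consider, for example, a Brownian rotation driven by $A_t=\int_0^ta_s\dd s+\sigma W_t$ with a bounded drift $a$, an invertible matrix $\sigma$, and a Wiener process $W$. Almost surely, $z(t,s)=\sigma(W_s-W_t)+O(\abs{s-t}^\beta)$ for all $\beta<1$, and $W$ is $\theta$-Hölder rough for all $\theta>\frac12$, see \cite[Chapters~6, 8, and~9]{FriHai20}. So this motion satisfies our conditions whenever $\frac12<\theta<\beta<1$.

\begin{theorem}\label{thm:stab}
Let $(f,R)$ be bounded by $C_0$, let $R$ be $\theta$-Hölder rough, and let $f_t$ be DT-asymmetric for all $t$. For every $\kappa\in(0,1-\frac\theta\beta)$ and $n\in\N$, there is a constant $C$ such that every pair $(\tilde f,\tilde R)$ which is bounded by $C_0$ and whose diffraction tomography data differ from those of $(f,R)$ by at most $\varepsilon\in(0,1]$ in the supremum norm satisfies
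\[ \sup_{t\in[0,T]}\abs*{\int_\B x^\alpha\big(f_t(R(t)x)-\tilde f_t(\tilde R(t)x)\big)\dd x}\le C\varepsilon^{\kappa^n}\quad\text{for all multi-indices with }\abs\alpha\le n. \]
\end{theorem}
\begin{proof}
Let $F_t$ and $G_t$ be the Fourier transforms of the two states. For $\abs{s-t}\le\tau$, we set $Q\coloneqq R(t)^\top R(s)$ and $\tilde Q\coloneqq\tilde R(t)^\top\tilde R(s)$. On the complex ball of radius $3k_0$, we have
\begin{equation}\label{eq:transport}
F_s=F_t\circ Q+O(\tau^\beta)\quad\text{and}\quad G_s=G_t\circ\tilde Q+O(\tau^\beta).
\end{equation}

\emph{Step 1: the two motions have almost the same increments.} There is a $c_1>0$ such that
\[ \sup\big\{\abs{F_t(Q\xi)-F_t(\tilde Q\xi)}\bigm|\xi\in\mathcal H,\ \tilde Q\xi\in\mathcal H\big\}\ge c_1\norm{Q-\tilde Q} \]
for all $t$ and arbitrary rotations $Q,\tilde Q$ sufficiently close to $\I$. Otherwise, we find $t_j\to t$ and $Q_j\ne\tilde Q_j$, both tending to $\I$, for which the supremum is $o(\norm{Q_j-\tilde Q_j})$. Let $u_j$ be a unit vector parallel to $e_3-\tilde Q_j^\top e_3$, or $u_j=e_1$ if this difference is zero. Along a subsequence, $u_j\to u\in e_3^\perp$ and $(Q_j-\tilde Q_j)/\norm{Q_j-\tilde Q_j}\to[\nu]\ne0$. Since $\tilde Q_j$ maps $\E_{e_3}\cap u_j^\perp$ into $\E_{e_3}$, every point of the semicircle $\mathcal H\cap u^\perp$ is a limit of points which are admitted in the suprema. So $L_\nu F_t$ vanishes on this semicircle, in contradiction to the asymmetry of $f_t$.

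By \eqref{eq:transport} and the data at the times $s$ and $t$, the supremum is $O(\varepsilon+\tau^\beta)$ for the increments of the two motions. Hence $\norm{Q-\tilde Q}=O(\varepsilon+\tau^\beta)$ for all $\tau$ up to some $\tau_1\le\tau_0$ which does not depend on $(\tilde f,\tilde R)$.

\emph{Step 2: rotational derivatives.} For $H_t\coloneqq F_t-G_t$, we obtain from Step~1, \eqref{eq:transport}, and $\norm{z(t,s)}^2=O(\tau^\beta)$ that
\[ H_s=H_t+L_{z(t,s)}H_t+O(\varepsilon+\tau^\beta) \]
on the complex ball of radius $2k_0$. By Cauchy's estimates, we may differentiate this relation on $\mathcal H$. Let $\delta_m$ be the sum of $\varepsilon$ and the supremum of $\abs{\Lambda H_t(\xi)}$ over $t\in[0,T]$, $\xi\in\mathcal H$, and all products $\Lambda$ of at most $m$ of the operators $L_{e_j}$. For such a product, we get
\[ \abs[\Big]{\sum_{j=1}^3z_j(t,s)\,\Lambda L_{e_j}H_t(\xi)}\le C_m(\delta_m+\tau^\beta). \]
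Applying \eqref{eq:rough} to the real and imaginary parts yields $\delta_{m+1}\le C_m'\tau^{-\theta}(\delta_m+\tau^\beta)$. Each $\delta_m$ is bounded a priori, so the choice $\tau=\min\{\tau_1,\delta_m^{1/\beta}\}$ gives $\delta_{m+1}\le C_m''\delta_m^{\kappa_0}$ with $\kappa_0\coloneqq1-\frac\theta\beta$. As $\delta_0\le2\varepsilon$, we arrive at $\delta_n=O(\varepsilon^{\kappa_0^n})$.

\emph{Step 3: moments.} Each derivative of the functions $k\mapsto\Lambda H_t(k,h(\norm k))$ is uniformly bounded for $\norm k\le k_0/2$. By interpolation and $\kappa<\kappa_0$, their Taylor coefficients at $0$ up to order $n$ are $O(\varepsilon^{\kappa^n})$ for all products $\Lambda$ of length at most $n$. These coefficients are linear functions of the Taylor polynomial $p$ of $H_t$ of degree $n$, whose coefficients are fixed multiples of the moments in question. It remains to see that this linear map is injective. If $p\ne0$, we write its lowest homogeneous part as $\xi_3^jq(\xi)$, where $j\le n$ and $q$ is not divisible by $\xi_3$. Since $L_{e_1}=\xi_2\partial_3-\xi_3\partial_2$ and $h(\norm k)=O(\norm k^2)$, the Taylor series of $(L_{e_1}^jp)(k,h(\norm k))$ starts with the nonzero polynomial $j!\,k_2^jq(k,0)$, which has degree at most $n$.
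\end{proof}

The theorem also covers finitely many noisy frames. If the data agree up to $\varepsilon$ on a time grid with mesh size $\tau$, they agree up to $\varepsilon+O(\tau^{\beta/2})$ at all times.

\section{Reconstruction for parallel-beam tomography data}\label{sec:pb}
With $\Sigma\coloneqq\operatorname{diag}(1,1,-1)$, the pairs $(f,R)$ and $(f\circ\Sigma,\Sigma R\Sigma)$ have the same projections. The state can therefore at best be determined up to composition with $\Sigma$.

\begin{definition}[{\cite[Definition~3.8]{ElbSch25}}]
A function $f\in L^2(\B)$ is \emph{PB-symmetric} if there are orthogonal vectors $u,\eta\in S^2$ such that the derivative $\partial_\eta\hat f$ vanishes on the line $\R u$. Otherwise, it is \emph{PB-asymmetric}.
\end{definition}

PB-asymmetry is generic in the same sense as DT-asymmetry, see \cite[Theorem~3.19]{ElbSch25}. We have no control over the curve $P$ in Theorem~\ref{thm:freeze}, so we need the uniqueness result \cite[Theorem~3.14]{ElbSch25} without its nondegeneracy assumption. The following proof condenses the computations in \cite[Section~3.2]{ElbSch25} and shows that only $P'e_3\ne0$ is needed. In particular, it covers rotations about a fixed axis perpendicular to $e_3$.

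\begin{proposition}\label{pr:pb}
Let $f,\tilde f\in L^2(\B)$, where $f$ is PB-asymmetric. Let $P$ and $\tilde P$ be $C^2$ curves in $\SO$, defined on an open interval, with $P'(s)e_3\ne0$ and $M^{\mathrm{PB}}(f,P(s))=M^{\mathrm{PB}}(\tilde f,\tilde P(s))$ for all $s$. Then we have $\tilde f\circ\tilde P(s)=f\circ P(s)$ for all $s$, or $\tilde f\circ\tilde P(s)=f\circ P(s)\circ\Sigma$ for all $s$.
\end{proposition}
\begin{proof}
Let $F_s$ and $G_s$ be the Fourier transforms of $f\circ P(s)$ and $\tilde f\circ\tilde P(s)$, and let $\omega$ and $\tilde\omega$ be the angular velocities of the two curves. We have $\partial_sF_s=L_\omega F_s$ and $\partial_sG_s=L_{\tilde\omega}G_s$, and $F_s=G_s$ on $e_3^\perp$.

Let $\phi\in e_3^\perp$ be a unit vector with $\tilde\omega\in\spn\{\phi,e_3\}$. Along the line $\R\phi$, the operator $L_{\tilde\omega}$ is tangential to $e_3^\perp$, so that $L_{\omega-\tilde\omega}F_s=0$ there. PB-asymmetry gives $(\omega-\tilde\omega)\times\phi=0$. If $\tilde\omega$ were parallel to $e_3$, every $\phi$ could be used, and $\omega=\tilde\omega$ would contradict $P'e_3\ne0$. We can thus write
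\[ \omega=\rho\phi+\zeta e_3\quad\text{and}\quad\tilde\omega=\tilde\rho\phi+\zeta e_3 \]
with $C^1$ functions $\phi$, $\zeta$, $\rho$, and $\tilde\rho$, where $\rho$ and $\tilde\rho$ have no zeros.

We set $\eta\coloneqq e_3\times\phi$ and $\mathcal D\coloneqq\partial_s-\zeta L_{e_3}$. The operator $\mathcal D$ is tangential to $e_3^\perp$ and commutes with $\partial_3$. Moreover,
\[ \mathcal DF_s=\rho\big(\inner\eta\xi\partial_3F_s-\xi_3\partial_\eta F_s\big), \]
and the same holds for $G_s$ with $\tilde\rho$. It follows that $\rho\,\partial_3F_s=\tilde\rho\,\partial_3G_s$ on $e_3^\perp$. We apply $\mathcal D$ to this identity and evaluate on $\R\phi$, where $\mathcal D\partial_3F_s=-\rho\,\partial_\eta F_s$ and $\mathcal D\partial_3G_s=-\tilde\rho\,\partial_\eta F_s$. The result is
\[ \Big(\rho'-\frac{\rho\tilde\rho'}{\tilde\rho}\Big)\partial_3F_s+(\tilde\rho^2-\rho^2)\partial_\eta F_s=0\quad\text{on }\R\phi. \]
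By PB-asymmetry, both coefficients vanish. So $\tilde\rho=\pm\rho$ with a constant sign.

If the sign is negative, we replace $(\tilde f,\tilde P)$ by $(\tilde f\circ\Sigma,\Sigma\tilde P\Sigma)$, which replaces $\tilde\omega$ by $-\Sigma\tilde\omega=\omega$. We may therefore assume that $\tilde\omega=\omega$. Then $\tilde P=UP$ with a constant rotation $U$, and the Fourier transforms of $f$ and $\tilde f\circ U$ agree on all the planes $(P(s)e_3)^\perp$. Hence $f=\tilde f\circ U$.
\end{proof}

\begin{theorem}\label{thm:pb}
Let $f$ be a $C^\beta$ object such that $f_t$ is PB-asymmetric for all $t$, and let $R$ be a motion. Then the parallel-beam data of $(f,R)$ determine the state, up to one composition with $\Sigma$ common to all times, if and only if $R$ is $\beta$-irregular.

If the motion is known, then the data determine an arbitrary $C^\beta$ object, without this ambiguity, if and only if $R$ is $\beta$-irregular.
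\end{theorem}
\begin{proof}
If $R$ is not $\beta$-irregular, the pairs $(f+cp,R)$, $c\in\R$, with $p$ from Lemma~\ref{lem:ghost} have the same data and infinitely many different states.

Let $R$ be $\beta$-irregular and let $(\tilde f,\tilde R)$ have the same data. Consider the closed set of times at which the two states agree and the closed set of times at which they differ by $\Sigma$. By Theorem~\ref{thm:freeze} and Proposition~\ref{pr:pb}, their union is dense, and so it is all of $[0,T]$. They are disjoint, since a function with a mirror plane through the origin is PB-symmetric. Hence, one of them equals $[0,T]$.

If $\tilde R=R$, Theorem~\ref{thm:freeze} shows directly that, for a dense set of times, the Fourier transforms of $f_t$ and $\tilde f_t$ agree on all the planes $(P(s)e_3)^\perp$.
\end{proof}

Theorem~\ref{thm:dt_all} has no counterpart here. It depends on the curvature of the Ewald sphere.

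\begin{example}
Let $f$ be the uniform probability density on a small ellipsoid $A^{1/2}\B$, where $A=\left(\begin{smallmatrix}S&b\\b^\top&c\end{smallmatrix}\right)$ is positive definite and $b\in\R^2\setminus\{0\}$ is not an eigenvector of $S$. The snapshot depends only on the upper left $2\times2$ block of $Q^\top AQ$. At $Q=\I$, tilting the sample changes this block in the directions $ub^\top+bu^\top$, $u\in\R^2$. These are all the symmetric matrices whose quadratic form vanishes on $b^\perp$, and the direction produced by a rotation about $e_3$ is not among them. So the block is a local chart of $\SO$. For every $\tilde A$ near $A$ and every motion which stays near $\I$, the ellipsoid belonging to $\tilde A$ thus has a motion with the same data.
\end{example}

\section{Reconstruction for electromagnetic scattering data}\label{sec:em}
With multiple scattering, two snapshots no longer share a circle of values. They still share one value, by the reciprocity relation
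\begin{equation}\label{eq:reciprocity}
b_f(Q,Q')=b_f(Q',Q),
\end{equation}
see \cite[Chapter~9]{ColKre13}. We combine this with the theorem of Colton and Päivärinta \cite{ColPai92}, see also \cite[Section~4.1]{Hae98}: a susceptibility $f\in\mathcal X$ is determined by its far field patterns for all incident directions and polarizations at one frequency, that is, by the function $b_f$ on $\SO\times\SO$.

\subsection{Objects allowing a unique reconstruction}
For a function $g$ on $\SO$, we write $\partial_ag(Q)\coloneqq\frac{\mathrm d}{\mathrm ds}|_{s=0}\,g(\e^{s[a]}Q)$ and $\nabla g\coloneqq(\partial_{e_j}g)_{j=1}^3$.

\begin{definition}
For $f\in\mathcal X$, let $g(Q)\coloneqq b_f(Q,Q)$ be the backscattered amplitude and $N\coloneqq\re\nabla g\times\im\nabla g$. We call $f$ \emph{EM-asymmetric} if there are $a,a'\in\R^3$ for which the analytic function
\begin{equation}\label{eq:em_det}
\det(N,\partial_aN,\partial_{a'}N)
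\end{equation}
does not vanish identically on $\SO$.
\end{definition}

The vector $N(Q)$ is the axis about which the sample can be turned without changing the backscattered amplitude to first order. The condition says that this axis runs through an open set of directions.

\begin{theorem}\label{thm:em}
Let $R$ be a totally $\beta$-irregular motion and $f$ be a $C^\beta$ object such that $f_t$ is EM-asymmetric for a dense set of times. Then the electromagnetic data of $(f,R)$ determine the state. If the motion is known, this holds for every $C^\beta$ object.
\end{theorem}
\begin{proof}
Let $(\tilde f,\tilde R)$ have the same data. Since \eqref{eq:em_det} depends continuously on the susceptibility, $f_t$ is EM-asymmetric on an open and dense set of times. We apply Theorem~\ref{thm:freeze} to an arbitrary interval in this set. Then \eqref{eq:open} reads
\begin{equation}\label{eq:em_match}
b_{f_t}(Q,Q')=b_{\tilde f_t}(U(Q)Q,U(Q)Q')\quad\text{for all }Q\in V,\ Q'\in\SO.
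\end{equation}
Let $g$ and $\tilde g$ be the two backscattered amplitudes, and define $X$ by \eqref{eq:X}. By \eqref{eq:reciprocity}, the derivative of $b_{f_t}$ with respect to its second argument is, on the diagonal, one half of the derivative of $g$, and likewise for $\tilde f_t$. Differentiating \eqref{eq:em_match} with respect to $Q'$ at $Q'=Q$ therefore gives
\[ \partial_ag(Q)=(\partial_{U(Q)a}\tilde g)(U(Q)Q)\quad\text{for all }a\in\R^3. \]
If we instead differentiate the identity $g(Q)=\tilde g(U(Q)Q)$ and then use this formula, we get
\[ \partial_ag(Q)=(\partial_{U(Q)(a+Xa)}\tilde g)(U(Q)Q)=\partial_{a+Xa}g(Q). \]
So the real vector $Xa$ is orthogonal to $\re\nabla g$ and $\im\nabla g$. Wherever $N\ne0$, the range of $X$ thus lies in $\R N$.

Suppose that $X\ne0$ at a point where \eqref{eq:em_det} is nonzero. Near this point, $U$ has constant rank one, so that $U=\gamma\circ\tau$ with a real-valued function $\tau$ and a regular curve $\gamma$ in $\SO$. Then $[N]$ is a multiple of $(\gamma^\top\gamma')\circ\tau$. The direction of $N$ is hence a function of $\tau$ alone, which makes \eqref{eq:em_det} vanish. This contradiction shows that $X=0$ on a dense subset of $V$, and so $U$ is constant. If the motion is known, we have $U=\I$ from the start.

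Now \eqref{eq:em_match} states that $b_{f_t}=b_{\tilde f_t\circ U}$ on $V\times\SO$, and by analyticity on $\SO\times\SO$. The theorem of Colton and Päivärinta gives $f_t=\tilde f_t\circ U$. So \eqref{eq:state} holds for a dense set of times.
\end{proof}

\subsection{Genericity of EM-asymmetric functions}
\begin{proposition}\label{pr:em_generic}
The EM-asymmetric functions form an open and dense subset of $\mathcal X$, and also of the set of real-valued functions in $\mathcal X$.
\end{proposition}
\begin{proof}
Openness follows from the continuity of \eqref{eq:em_det}. For a real function $f_0\in C^\infty_{\mathrm c}(\B)$, the backscattered amplitude of $\delta f_0$, divided by $\delta$, converges in $C^2(\SO)$ as $\delta\to0$ to
\[ g_0(Q)\coloneqq\int_\B f_0(x)\e^{2\ii k_0\inner{Qe_3}x}\dd x. \]
The four functions $x_j\cos(2k_0x_3)$ and $x_j\sin(2k_0x_3)$, $j\in\{1,2\}$, are linearly independent on $\B$. We can therefore choose $f_0$ such that $\nabla g_0(\I)=(1,\ii,0)$. Since $g_0$ depends only on $Qe_3$, the corresponding field is $N_0(Q)=c(Q)Qe_3$ with $c(\I)=1$. At $Q=\I$, we get
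\[ \det(N_0,\partial_{e_1}N_0,\partial_{e_2}N_0)=\det(e_3,e_1\times e_3,e_2\times e_3)=1. \]
So $\delta f_0$ is EM-asymmetric for a small $\delta>0$.

For an arbitrary $f\in\mathcal X$, the same determinant for $(1-s)f+s\delta f_0$ is a real analytic function of $s\in[0,1]$ which is nonzero at $s=1$. It has only finitely many zeros, and so $f$ is a limit of EM-asymmetric functions. These are real-valued if $f$ is.
\end{proof}

\section{Conclusion}
We have shown that a sample which changes without following any prescribed model can be determined at every instant from a single illumination direction, even if its rotation is unknown. For asymmetric samples in diffraction and parallel-beam tomography, this happens exactly when the viewing direction is nowhere as regular in time as the sample is assumed to be. Under a Brownian rotation and for samples which evolve with a Hölder exponent above $\frac12$, diffraction tomography fails only through persistent spherical symmetry, and uniqueness for generic samples persists in the full Maxwell model.

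These are uniqueness results and do not yet provide an efficient algorithm. The Hölder exponent in Theorem~\ref{thm:stab} decreases geometrically with the order of the moment, and we do not claim that it is optimal. For Maxwell's equations, we have not decided whether $\beta$-irregularity alone is sufficient. Thermal fluctuations of the shape which are as rough as the rotation itself also lie outside our assumptions.

\appendix
\section{Operations on $C^\beta$ families}
\begin{lemma}\label{lem:calculus}
Sums, products, real and imaginary parts, and derivatives with respect to $x$ of $C^\beta$ families are $C^\beta$ families, and so are compositions $(t,x)\mapsto G(t,H(t,x))$. If $\D_xG(t_0,x_0)$ is invertible, then the maps $G(t,\cdot)$, for $t$ near $t_0$, are injective on a fixed neighborhood of $x_0$, and their inverses form a $C^\beta$ family near $(t_0,G(t_0,x_0))$.
\end{lemma}
\begin{proof}
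We work with the holomorphic extensions. The claim is clear for sums and products. The real part extends as $\frac12(G(t,z)+\overline{G(t,\bar z)})$, and the imaginary part similarly. For derivatives, Cauchy's formula
\[ \partial_{z_j}G(t,z)=\frac1{2\pi r}\int_0^{2\pi}G(t,z+r\e^{\ii\varphi}e_j)\e^{-\ii\varphi}\dd\varphi \]
shows that no regularity is lost. In particular, $G$ is locally Lipschitz continuous in $z$, uniformly in $t$. This gives the claim on compositions for $\beta<1$, while for $\beta\ge1$ it follows from the chain rule.

For $\beta\ge1$, the last claim is the inverse function theorem for $(t,z)\mapsto(t,G(t,z))$. Let $\beta<1$. Since $\D_zG$ is continuous, there are a ball around $x_0$ and a constant $c>0$ such that $\norm{G(t,z)-G(t,z')}\ge c\norm{z-z'}$ on this ball for all $t$ near $t_0$, and such that the images of the ball contain a fixed neighborhood of $G(t_0,x_0)$. On this neighborhood, the holomorphic inverses $\Psi(t,\cdot)$ satisfy
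\[ c\norm{\Psi(s,w)-\Psi(t,w)}\le\norm{G(t,\Psi(s,w))-G(s,\Psi(s,w))}\le C\abs{s-t}^\beta. \]
In both cases, real points have real preimages, because $G(t,\cdot)$ is injective and commutes with complex conjugation.
\end{proof}

\end{document}
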